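# Stable traveling waves on a decreasing kinetic curve in the driven Frenkel–Kontorova model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations for the damped driven Frenkel–Kontorova lattice suggest that a traveling kink is unstable wherever the force σ decreases with the velocity c. Whether this criterion is exact has been an open question. We show that it is not. For the sinusoidal potential on the infinite lattice, we construct asymptotically stable 2π-kinks with σ′(c) < 0. They lie on a low-velocity resonance that bends backward at small damping. We also prove the law that replaces the criterion: the parity of the number of unstable real Floquet multipliers is set by the direction in which the force changes *along the branch*. This law holds for all parameter values and accounts for the earlier numerical observations.

## 1. Introduction

The Frenkel–Kontorova (FK) chain is a standard model of a dislocation in a crystal and of a fluxon in a Josephson array [1]. With damping and a constant force it carries traveling kinks, whose velocity is tied to the force by a kinetic relation. Resonances make this relation non-monotone [2], and one would like to read the stability of a kink off the curve.

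It has long been expected that σ′(c) < 0 implies instability. Heuristic arguments appear in [3, 4], and numerical evidence for rings in [4, 5]. A real multiplier was seen to leave the unit circle at the maximal force in [6]. For a two-parabola potential, stability of fast waves was proved in [7], without a link to the slope. The closest work is that of Vainchtein, Cuevas-Maraver, Kevrekidis and Xu [8]. They computed the kinetic curve for the sinusoidal potential, found the criterion to be sharp to numerical precision, and asked for a proof or a disproof. To our knowledge neither has been given.

Here we disprove the criterion in the model of [8] and prove its correct form. The counterexample arises near the continuum limit, where the kink has an internal mode just below the phonon band [9, 10]. When the rate at which the kink passes lattice sites locks to this mode, extra force feeds the oscillation. Its frequency then drops, and the kink slows down. The kink's own inertia stabilizes the locked state. This resembles the Sommerfeld effect for a motor on an elastic support [11].

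The parity law adapts the Evans function argument of Pego and Weinstein [12]. The coupling to the internal mode is exponentially small. We bound it below by complex matching and a positivity argument, ideas developed for the standard map in [13–15]. The linear estimates use the methods of Agmon [16] and of Combes and Thomas [17]. No numerical computation is used.

Sec. 2 states both theorems and proves the parity law. Sec. 3 constructs the counterexample, and Sec. 4 discusses what remains open.

## 2. Traveling waves and their Floquet multipliers

Consider, for γ, μ > 0,
$$\ddot u_n+\gamma\dot u_n=u_{n+1}-2u_n+u_{n-1}+\mu(\sigma-\sin u_n),\qquad n\in\mathbb Z.\tag{1}$$
Put $h=\sqrt\mu$, $\alpha=\gamma/h$, $K=2\pi/h$ and $\omega=cK$. A wave $u_n=\phi(x)$, $x=h(n-ct)$, satisfies
$$\mathcal F:=c^2\phi''-\alpha c\phi'-\Delta_h\phi+\sin\phi-\sigma=0,\tag{2}$$
where $\Delta_h\phi=h^{-2}(\phi(x+h)-2\phi(x)+\phi(x-h))$. A *kink* is a solution with $c>0$, $|\sigma|<1$ and $\phi-u_*-U\in H^2$, where $u_*=\arcsin\sigma$ and $U=4\arctan e^{-x}$. Multiplying (2) by φ′ gives $2\pi\sigma=\alpha c\|\phi'\|^2$, so σ > 0. Unmarked norms and inner products are those of $L^2$.

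The monodromy operator on $\ell^2\times\ell^2$ integrates the linearization over the time $1/c$ and shifts back one site. It is a compact perturbation of a constant-coefficient operator with spectral radius below one. The substitution $e^{\lambda ht}y(x)$ identifies its multipliers $e^{\lambda h/c}$ with Re λ ≥ 0, and their Jordan chains, with those of
$$\mathcal L(\lambda)=(\lambda-c\partial)^2+\alpha(\lambda-c\partial)-\Delta_h+\cos\phi .$$
Here λ is defined modulo $i\omega$. Differentiating (2) gives
$$\mathcal L(\lambda)\phi'=\lambda\Psi,\qquad \Psi=(\lambda+\alpha)\phi'-2c\phi''.\tag{3}$$

A kink is *stable* if the multiplier 1 is algebraically simple and all others lie inside the unit circle. Its translates then form a normally attracting curve of fixed points of the nonlinear time-and-shift map. Hence it is exponentially stable, with asymptotic phase, under small $\ell^2\times\ell^2$ perturbations (compare [18]).

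Fix a functional $\mathfrak p$ with $\mathfrak p(\phi')\ne0$. By (3), the kink is stable if and only if
$$\mathcal L(\lambda)y+\beta\Psi=0,\qquad \mathfrak p(y)=0\tag{4}$$
has no nonzero solution $(y,\beta)$ for Re λ ≥ 0, |Im λ| ≤ ω/2. At λ = 0 this is the hypothesis of the implicit function theorem for $(\phi,c)$. So near a stable kink, the kinks modulo translation form a smooth curve parametrized by σ.

A *regular branch* is a $C^1$ curve $\theta\mapsto(\phi-u_*-U,c,\sigma)$ of kinks on which $d\mathcal F$ is onto and whose tangent is never a multiple of $(\phi',0,0)$. Let $n_+$ count the real multipliers larger than one, with multiplicity.

**Theorem 1.** *On a regular branch, the multiplier 1 is simple exactly where $d\sigma/d\theta\ne0$, and at these points $(-1)^{n_+}\operatorname{sgn}(d\sigma/d\theta)$ has one and the same value. In particular, if $d\sigma/d\theta>0$ at one stable kink, then every kink of the branch with $d\sigma/d\theta<0$ has a real multiplier larger than one.*

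Thus the criterion of [8] holds on any regular branch that is parametrized by c and contains a stable kink with σ′(c) > 0. In general it fails.

**Theorem 2.** *For every sufficiently small μ with $\operatorname{dist}(2/\sqrt\mu,\mathbb Z)\le1/4$ there is γ > 0 such that (1) has a smooth family of stable kinks, parametrized by σ in an interval, on which $dc/d\sigma$ takes both signs. In particular, there are stable kinks with σ′(c) < 0. As μ → 0,*
$$c=\frac{\sqrt\mu}{2\pi}\,(1+O(\mu)),\qquad \sqrt\mu\,\log\gamma\to-\frac{2\pi^2}{3}.$$

By the implicit function theorem, such kinks persist on an open set of parameters (μ, γ).

*Proof of Theorem 1.* Obtain $\mathcal L_\infty$ from $\mathcal L$ by replacing cos φ with $\cos u_*$. It is invertible near Re λ ≥ 0, and $\mathcal L\mathcal L_\infty^{-1}-I$ is Hilbert–Schmidt. The regularized determinant $\mathcal E(\lambda)=\det_2(\mathcal L\mathcal L_\infty^{-1})$ [19] is analytic and vanishes at the eigenvalues, with their multiplicities. It is real for real λ and tends to 1 as λ → +∞. Since $\mathcal E(0)=0$, we have $\operatorname{sgn}\mathcal E'(0)=(-1)^{n_+}$ whenever $\mathcal E'(0)\neq0$.

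Define determinants of bordered operators in the same way, omitting the positive regularizing factor of the finite corner block. They obey the usual rules for the bordering rows and columns.

Border $d\mathcal F$ by the row $\langle\phi',\cdot\rangle$ and by an arbitrary row ξ. The determinant is linear in ξ. It vanishes exactly when ξ annihilates the tangent **t** of the branch, taken with first component orthogonal to φ′. So it equals $\Theta\,\xi(\mathbf t)$, with Θ continuous and nonzero. Take $\xi=d\sigma$. Since $\partial_c\mathcal F=-\Psi|_{\lambda=0}$, Schur's formula and (3) give
$$\Theta\frac{d\sigma}{d\theta}=\lim_{\lambda\to0}\det\begin{pmatrix}\mathcal L(\lambda)&-\Psi\\ \langle\phi',\cdot\rangle&0\end{pmatrix}=\lim_{\lambda\to0}\frac{\mathcal E(\lambda)\|\phi'\|^2}{\lambda}=\|\phi'\|^2\mathcal E'(0).\qquad∎$$

## 3. A low-velocity resonance that bends backward

This section proves Theorem 2. Throughout, h → 0 with $\operatorname{dist}(2/h,\mathbb Z)\le1/4$. We write $D=-i\partial$ and $\langle x\rangle=(1+x^2)^{1/2}$. The notation $O_*(Z)$ means $O(h^{-C}Z)$ for some fixed C, and $O(h^\infty)$ means smaller than every power of h.

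### 3.1 The reference kink and its internal mode

We have $\Delta_h=M(hD)\partial^2$ with $M(s)=4s^{-2}\sin^2(s/2)$. Fix a smooth, even, positive $\tilde M\ge M$ that equals M for $|s|\le3\pi/2$ and 1 for $|s|\ge2\pi$. For $\omega\in[1/2,2]$ put
$$m(k)=\tilde M(hk)-c^2,\qquad T=m(D)^{-1}.$$
The operator T is a multiple of the identity plus convolution with an even Schwartz kernel of width h, and its total mass is $1+O(h^2)$. In any norm $|u|=\sup\langle x\rangle^l|u(x)|$, therefore,
$$|Tu-u|\le Ch^j(|u|+|u^{(j)}|),\qquad j=1,2.\tag{5}$$

The reference kink $\phi_0=U+\psi$ solves $m(D)\phi_0''=\sin\phi_0$ with ψ odd. In each polynomially weighted Sobolev space, $(1+D^2m)^{-1}=(1+D^2)^{-1}+O(h^2)$ in norm. Also $-\partial^2+\cos U$ is invertible on odd functions. The implicit function theorem gives $\psi=O(h^2)$ in the Schwartz space, continuously in ω. It also shows that an odd approximation with residual $O(h^6)$ has error $O(h^6)$.

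Put $w=\phi_0'$, $W=1-\cos\phi_0$, $\Lambda(k)=k^2m(k)-2c\omega k$, and
$$H_0=1+D^2m(D)-W,\qquad H_1=1-\omega^2+\Lambda(D)-W.$$
These model the undamped linearization near the wave numbers 0 and K. The operator $-\partial^2-2\operatorname{sech}^2x$ has spectrum $\{-1\}\cup[0,\infty)$. By norm resolvent convergence, w spans the kernel of $H_0$, and the rest of its spectrum lies in $[0.9,\infty)$.

**Lemma 3.** *There is $\omega_*=1+O(h^2)$ such that, for $c=c_*=\omega_*/K$, zero is a simple eigenvalue of $H_1$. The remaining spectrum consists of one eigenvalue $-1+o(1)$ and a subset of $[h^{10}/2,\infty)$. The eigenfunction f can be normalized so that $\|f\|_\infty=1$ and $f\to\tanh$ locally uniformly. With $N=\|f\|^2$,*
$$K^3\le CN,\qquad N=O_*(1),\qquad \int|f|^4=(\tfrac12+o(1))N.\tag{6}$$
*Moreover $\|f'\|\le C\|f\|$, $\|f^{(j)}\|_\infty\le C_j$, and $\|\langle x\rangle^4f^{(j)}\|_\infty=O_*(1)$ with an exponent independent of j.*

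*Proof.* The minimum of Λ is $O(h^2)$ and is attained at some $k_0=O(h)$. Taylor's formula gives $\Lambda(k_0+k)-\Lambda(k_0)=k^2b(k)$, where $b=m+O(h^2)$, $b^{(j)}=O(h^j)$ and
$$b(k)=m(k)-\tfrac13h^2k_0k-\tfrac12h^2k_0^2+O(h^5\langle k\rangle^3).\tag{7}$$
So $H_1$ is conjugate by $e^{ik_0x}$ to $\mathcal B+1-\omega^2+\Lambda(k_0)$, where $\mathcal B=D^2b(D)-W$. The essential spectrum of $\mathcal B$ is $[0,\infty)$. It has one eigenvalue $-1+o(1)$, and the rest of its spectrum lies above $-o(1)$.

*Existence of the mode.* Put $\mu_\epsilon=1+\epsilon/12+\epsilon^2/360$. Define $\epsilon\sim h^2$ and $\nu\sim1$ by $\epsilon\mu_\epsilon=h^2(1-c^2)^{-2}$ and $(1-c^2)\nu^2\mu_\epsilon=1$. In the variable $X=\nu x$,
$$\mu_\epsilon\, m(D)\partial^2=\partial_X^2+\tfrac{\epsilon}{12}\partial_X^4+\tfrac{\epsilon^2}{360}\partial_X^6+O(h^6).$$
Write $\mathsf s=\operatorname{sech}X$ and $\mathsf t=\tanh X$. Using $(\mathsf{ts}^j)''=j^2\mathsf{ts}^j-(j+1)(j+2)\mathsf{ts}^{j+2}$, we find, up to $O(h^6)$,
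$$\phi_0=U(X)-\tfrac{\epsilon}{4}\mathsf{ts}+\epsilon^2\mathsf{ts}\left(\tfrac{41}{1728}-\tfrac{91}{864}\mathsf s^2\right),$$
$$\mu_\epsilon W=2\mathsf s^2-\epsilon\left(\tfrac13\mathsf s^2-\tfrac12\mathsf s^4\right)+\epsilon^2\left(\tfrac{23}{540}\mathsf s^2-\tfrac{67}{216}\mathsf s^4+\tfrac{59}{216}\mathsf s^6\right).$$
For $F=\mathsf t+\epsilon\,\mathsf{ts}^2/4$ the terms of order ε cancel:
$$\mu_\epsilon(D^2m-W)F=\epsilon^2\mathsf t\left(-\tfrac{31}{108}\mathsf s^2+\tfrac{877}{216}\mathsf s^4-\tfrac{637}{108}\mathsf s^6\right)+O(h^6).$$
The integrals of $\mathsf t^2\mathsf s^2$, $\mathsf t^2\mathsf s^4$, $\mathsf t^2\mathsf s^6$ are $2/3$, $4/15$, $16/105$. The odd term in (7) contributes nothing to the quadratic form of a real function. Hence
$$\mathcal BF=O(h^3)\ \text{in the Schwartz space},\qquad \int F\,\mathcal BF=-\frac{h^4}{135}-\frac23h^2k_0^2+O(h^5).\tag{8}$$

Let $\vartheta\in C_c^\infty$ be even and equal to 1 near 0. Replacing F by $F\vartheta(h^5x)$ changes the form by $O(h^5)$ and gives squared norm $O(h^{-5})$. The cross term with sech x is $O(h^3)$. So $\mathcal B\le-h^9/C$ on the span of these two functions. Thus $\mathcal B$ has a second eigenvalue $-\kappa^2$, with $h^5\le\kappa=o(1)$.

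*Shape of the mode.* Let g be any eigenfunction with eigenvalue $-\kappa_1^2$, where $\kappa/2\le\kappa_1\le\kappa$ and $\|g\|_\infty=1$. Then
$$\hat g=\widehat{Wg}/(k^2b+\kappa_1^2).\tag{9}$$
Replace b by $b(0)$ on the right and call the result $\hat g_0$. Since $|b(k)-b(0)|\le C\min(1,h|k|)$, we get $\|g-g_0\|_\infty=O(h|\log h|)$ and $\|g-g_0\|=O(h\kappa^{-1/2})$.

Now $-b(0)g_0''+\kappa_1^2g_0=Wg$. Every local limit of $g_0$ is a bounded solution of $g''+2\operatorname{sech}^2x\,g=0$, hence a multiple of tanh. On $x>R$ the Dirichlet Green function is at most $Cy\,e^{-\kappa|x-y|/3}$, and likewise on $x<-R$. There $g_0$ differs from a decaying exponential by $O(R^{-1})$ in $L^\infty$ and by $O(R^{-1}\kappa^{-1/2})$ in $L^2$. Up to a constant phase, therefore,
$$g=e^{-\kappa_1|x|}\tanh x+\text{error},$$
with error $o(1)$ in $L^\infty$ and $o(\kappa^{-1/2})$ in $L^2$. Two such functions cannot be orthogonal. So $-\kappa^2$ is simple and is the only eigenvalue in $[-\kappa^2,-\kappa^2/4]$. Also $\|g\|^2\sim1/\kappa$ and $\int|g|^4\sim1/(2\kappa)$.

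Pairing $(\mathcal B+\kappa^2)g=0$ with $F\vartheta(\kappa x)$ and using (8) gives
$$0=O(h^3)+\kappa\Big(2\int_0^\infty e^{-y}(\vartheta-\vartheta'')\,dy+o(1)\Big)=O(h^3)+(2+o(1))\kappa .$$
Thus $\kappa\le Ch^3$, which proves (6).

Since κ is continuous in ω, the equation $1-\omega^2+\Lambda(k_0)=\kappa^2$ has a root $\omega_*=1+O(h^2)$. Take $f=e^{ik_0x}g$. The unweighted bounds on derivatives follow from
$$f''=T\big((\cos\phi_0-\omega_*^2)f+2ic_*\omega_*f'\big),\tag{10}$$
and the weighted bounds follow by differentiating (9). ∎

### 3.2 The exponentially small coupling

From now on $\phi_0,w,W,f,H_0,H_1$ are fixed at $c=c_*$, and $\chi=e^{iKx}f$. The residuals of $\phi_0$ and χ in the true undamped equations are
$$r=(\tilde M-M)(hD)\phi_0'',\qquad r_1=e^{iKx}(\tilde M-M)(hD)f''.$$
The internal mode is forced with strength $\Gamma=\langle\chi,r\rangle$.

**Lemma 4.** *For a fixed large R, the functions ψ and f extend holomorphically to $|\operatorname{Im}x|\le\pi/2-Rh$, where $|\psi|\le1$ and $\langle x\rangle^4(|\psi|+|f|)=O_*(1)$. Moreover,*
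$$C^{-1}\le h^2e^{\pi K/2}|\Gamma|\le C.$$

*Proof.* The equations $\phi_0''=T\sin\phi_0$ and (10) are ordinary differential equations, in a Banach space, for the translates of $\phi_0$ and f. So the solutions extend to horizontal lines as long as they stay bounded.

Let $d=\pi/2-|\operatorname{Im}x|$, and let $|u|$ be a weighted supremum on the corresponding line. Suppose that
$$|u''|\le(2d^{-2}+C+Chd^{-3})|u|+C(1+hd^{-2})|u'|+S(d).$$
Then $Z=2d|u|+d^2|u'|$ satisfies $-Z'\le C(1+hd^{-2})Z+d^2S$. By Gronwall's inequality,
$$Z(d)\le C\Big(Z(d_0)+\int_d^{d_0}s^2S(s)\,ds\Big),\qquad h\le d\le d_0.\tag{11}$$

We have $|\cos U|\le2d^{-2}+C$. By (5), the hypothesis holds for ψ, with weight $\langle x\rangle^4$ and $S=Ch^2d^{-4}$, as long as $Z\le h$. Then (11) gives $Z\le Ch^2/d$, which is less than h for $d\ge Rh$ and R large. Thus
$$|\psi|\le Ch^2d^{-2},\qquad|\psi'|\le Ch^2d^{-3}.\tag{12}$$
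By (10), the hypothesis now holds for f with $S=0$. This gives the weighted bound, and without a weight it gives $|f|+d|f'|\le C/d$.

It also holds for $u=f-w/(2i)$ in the upper half of the strip, with weight $\langle x\rangle^{-1}$ and $S=C/d$. By Vitali's theorem, u tends to $\tanh x-i\operatorname{sech}x$, which is bounded there together with its derivative. So $Z(d_0)\le Cd_0+o(1)$ for every fixed $d_0$, and (11) gives $Z=o(1)$ at distances of order h.

Set $x=i\pi/2+h\zeta$ and $\eta=-\operatorname{Im}\zeta>R$. We have shown that $hf$ is bounded and that $hf-hw/(2i)\to0$ locally. By (12), $|h^2\sin\phi_0|\le C|\zeta|^{-2}$, and $e^{-i\phi_0}$ is bounded. Along a subsequence, $hw\to\mathcal W$ and $h^2\sin\phi_0\to\mathcal S$, where
$$\tilde M(D)\mathcal W'=\mathcal S,\qquad \mathcal S'=i\mathcal W\mathcal S,$$
$$\mathcal W=2i\zeta^{-1}+O(\eta^{-3}),\qquad \mathcal S=-2i\zeta^{-2}(1+O(\eta^{-2})).$$

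Fourier inversion on horizontal lines gives
$$\mathcal S=2i\int_0^\infty E(s)e^{-is\zeta}ds,\qquad \mathcal W=-2\int_0^\infty G(s)e^{-is\zeta}ds,$$
with E continuous. Choosing $\eta=1/s$ shows that $E(s)=s+O(s^3)$. The two equations become
$$E=s\tilde MG,\qquad sE(s)=2\int_0^sG(s-s')E(s')\,ds'.$$
Hence E and G are positive for all s > 0, because at a first zero the last integral would be positive.

Finally, shift the contour in $\bar\Gamma=\int e^{iKx}fr\,dx$ to the line $\eta=R+1$. There $h^2r\to(1-M/\tilde M)(D)\mathcal S$ in $L^1$. Therefore
$$h^2e^{\pi K/2}\bar\Gamma\to-4\pi\int_0^{2\pi}G(2\pi-s)\Big(1-\frac{M(s)}{\tilde M(s)}\Big)E(s)\,ds<0.$$
Every sequence has such a subsequence, which proves both bounds. ∎

We now choose the damping and the range of velocities:
$$a=\Big(\frac{|\Gamma|}{\sqrt{20}\,N}\Big)^{1/3},\qquad\alpha=a^2,\qquad\omega^2=\omega_*^2-\alpha\delta,\quad|\delta|\le4.\tag{13}$$
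Up to powers of h, a equals $e^{-\pi K/6}$. This gives the asymptotics in Theorem 2.

Put $\|u\|_\pm=\|\langle x\rangle^{\pm1}u\|$. The symbol $(\tilde M-M)(hk)$ vanishes for $|k|\le3K/4$, so Lemma 4 gives
$$\|r\|_++\|r'\|_++\|r_1\|_+=O_*(a^{9/4}).\tag{14}$$
A contour shift also gives the following rule.

**(O)** For an integer $j\ne0$, the integral of $e^{ijKx}$ times a product of $f,\bar f,w,W,\sin\phi_0$ and their derivatives is $O_*(a^3)$.

### 3.3 Linear estimates

Define
$$L(z)=\ell(D,z)-W,\qquad\ell(k,z)=1+k^2M(hk)+(z-ick)^2.$$
By (14), for $\alpha/2\le|z|\le1$ both $L(z)$ and its adjoint map $w,\chi,\bar\chi$ to functions with $\|\cdot\|_+=O_*(|z|)$. Let Π be the orthogonal projection onto the complement of these three functions.

The second harmonic of the mode radiates a tail of length about $1/\alpha$. To accommodate it we use the norms
$$\|u\|_X=\|u\|_-+a\|\langle cD\rangle^{1/2}u\|,\qquad\|g\|_Y=\inf_{g=g_1+g_2}\big(\|g_1\|_++a^{-1}\|g_2\|\big).$$
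Let $\Omega(J,\eta)=\{k:\operatorname{dist}(k,JK)\le\eta K\}$.

**Lemma 5.** *Let Re z ≥ α/2 and $|z|\le h^{11}$. For $g\in L^2$ there is a unique $u=\mathcal R(z)g\in H^2$ with $\Pi u=u$ and $\Pi(L(z)u-g)=0$.*

*(a) We have $\|u\|_X+\|u\|_\infty=O_*(\|g\|_Y)$.*

*(b) Let $J=\{0\}$ or $\{0,\pm2\}$, and fix $\eta\le1/10$. If $\hat g$ is supported in $\Omega(J,\eta)$, then $u=u^\flat+u^\sharp$ with $\hat u^\flat$ supported in $\Omega(J,2\eta)$ and*
$$\|u^\flat\|_X\le C\|g\|_Y,\qquad\|u^\sharp\|_X+\|u^\sharp\|_\infty=O(h^\infty)\|g\|_Y.$$
*If $J=\{0\}$, then also $\|u^\flat\|\le C\|g\|_Y$.*

*Proof.* The problem is Fredholm of index zero, so a priori bounds suffice.

*High wave numbers.* Add to ℓ a term $K^2\vartheta(k/K)\ge0$, where ϑ equals 1 on $[-1.2,1.2]$ and is supported in $[-1.4,1.4]$. Call the result $\ell_\infty$. We claim that
$$(\ell_\infty(D)-W)u=g\quad\Longrightarrow\quad\|u\|_X\le C\|g\|_Y,\quad\|u\|_\infty=O_*(\|g\|_Y).\tag{15}$$

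The symbol has a bounded second derivative. Its modulus is at least $K^2/C$ for $|k|\le1.9K$ and for $|ck|\ge3/h$. On each half-line $\pm k\ge K$, its imaginary part has one sign and modulus at least $\alpha|ck|/2$.

In the remaining range $\ell_\infty'=(2/h)\sin hk+O(1)$. So $|\ell_\infty'|\le R$ forces k to lie within $O(R)$ of a multiple of $K/2$. There are two cases.

- Near an odd multiple, $|ck|$ is within $o(1)$ of a half-integer. By our restriction on h it stays away from $2/h$, so $|\ell_\infty|\ge K/C$.
- Near $jK$ we have $|\ell_\infty|\ge j^2/2-CR^2$.

Hence for each R there is $R_1$ such that, for small h, $|\ell_\infty|+|\ell_\infty'|\ge R$ outside the intervals $|k-jK|\le R_1$, $2\le|j|\le R_1$. On these intervals, $\ell_\infty(jK+k)\to k^2+1-j^2$ in $C^2$.

On a unit interval of the first kind, $|\int\varphi/\ell_\infty|\le C\|\varphi\|_{H^1}/R$ for $\varphi\in H_0^1$. Indeed, either $|\ell_\infty|\ge R/4$ throughout, or $|\ell_\infty'|\ge R/2$ throughout. In the second case we integrate by parts, and $\log(\ell_\infty/\ell_\infty'(k_1))$, with $k_1$ in the interval, is bounded in $L^2$. The same step shows that on the exceptional intervals $1/\ell_\infty$ converges in $H^{-1}$ to $(k^2+1-j^2\pm i0)^{-1}$.

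Summing over a partition of unity, $\mathcal G=\ell_\infty(D)^{-1}$ is uniformly bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$. Up to an error of norm $C/R+o(1)$, it is a finite sum of fixed compact operators conjugated by $e^{ijKx}$.

Suppose that $\|u_h\|_-=1$ and $\|u_h-\mathcal GWu_h\|_-\to0$. Then along a subsequence some $e^{-ijKx}u_h$ has a nonzero weak limit u. This limit is a purely outgoing or purely incoming solution of $-u''-2\operatorname{sech}^2x\,u=(j^2-1)u$. That is impossible because $\operatorname{Im}\bar uu'$ is constant. So $I-\mathcal GW$ has a uniformly bounded inverse in $\|\cdot\|_-$.

Taking the imaginary part of $\int|\hat g|^2/\ell_\infty$ on each half-line, with a smooth cutoff, gives $a\|\langle cD\rangle^{1/2}\mathcal Gg\|\le C\|g\|_+$. Duality and the lower bound on $|\operatorname{Im}\ell_\infty|$ give $\|\mathcal Gg\|_X\le C\|g\|/a$. Finally, $\|1/\ell_\infty\|_{L^1}=O_*(|\log\alpha|)=O_*(1)$ and $\|1/\ell_\infty\|=O_*(1/a)$. These bounds prove (15).

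*Low wave numbers.* On functions with Fourier support in $|k|\le0.6K$, we have $L(z)=H_0+O(|z|)$. For support in $|k-K|\le0.6K$, we have $L(z)=e^{iKx}H_1e^{-iKx}+O(|z|)$, and similarly near $-K$. Modulo $w,\chi,\bar\chi$, the spectral gaps give inverse bounds in $L^2$ of size C near 0 and $Ch^{-10}$ near ±K. The supremum norm of such a function is at most $CK^{1/2}$ times its $L^2$ norm.

*Separation.* A cutoff will mean a fixed smooth function of $k/K$, applied to D. Cutoffs are uniformly bounded on X and Y. For cutoffs with separated supports, $\rho_1W\rho_2=O(h^\infty)$ from X to Y.

Write $L(z)u=g+e$ with e in the span of $w,\chi,\bar\chi$. Its coefficients are $O_*(\|g\|_Y+\|u\|_X)$. Call a term negligible if it is $O(h^\infty)(\|g\|_Y+\|u\|_X)$. Call an interval in $|k|\le3K$ a gap if its distance from $K\mathbb Z$ is at least $K/C$.

If ρ is supported in a gap, then $\rho/\ell=O(h^2)$ and $\rho e$ is negligible. Iterate $\rho u=(\rho/\ell)(g+e+Wu)$ with slightly larger cutoffs. This gives
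$$\|\rho u\|_Y\le C\|\rho_1g\|_Y+\text{negligible},$$
where $\rho_1=1$ near the support of ρ. If a cutoff ρ varies only inside gaps, the same bound therefore holds for $[\rho,W]u$, with $\rho_1=1$ near the set where ρ varies.

Now cut u near $\pm K/2$ and $\pm3K/2$. Each low piece is orthogonal to its own kernel element up to a negligible term. Applying the preceding estimates to the pieces proves (a).

For (b), put $u^\flat=\rho u$, with ρ equal to 1 on $\Omega(J,3\eta/2)$ and supported in $\Omega(J,2\eta)$. The commutators are now negligible. The pieces of $u^\flat$ lie near 0 and $\pm2K$, where the bounds are uniform. Both $\Pi L(z)u^\sharp$ and $(1-\Pi)u^\sharp$ are negligible, so $u^\sharp$ is negligible by (a). ∎

### 3.4 The kinetic curve near the resonance

We seek a solution of (2) in the form
$$\phi=\phi_0+u_*+p+v,\qquad p=A\chi+\bar A\bar\chi,\qquad\Pi v=v,$$
with $|A|^2=4\alpha I$, $I\in[1/2,5/2]$ and $|u_*|\le C_0\alpha$. With $L=L(\alpha/2)-\alpha^2/4$,
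$$\mathcal F=r+(c^2-c_*^2)w'-\alpha cw+L(p+v)+\mathcal N,$$
$$\mathcal N=\sin\phi-\sin u_*-\sin\phi_0-(p+v)\cos\phi_0.$$

Consider the ball $\|v\|_X+\|v\|_\infty\le a^{1.9}$. There $\|\mathcal N\|_Y=O_*(\alpha)$. The derivative of $\mathcal N$ in v is multiplication by $\cos\phi-\cos\phi_0$. This function is bounded by $O_*(a)\langle x\rangle^{-2}+O(a^{3.8})$, so its norm from X to Y is $O_*(a)$.

By Lemma 5(a) and the contraction principle, $\Pi\mathcal F=0$ has a unique solution v in the ball. It is real, depends continuously on $(A,\delta,u_*)$, and is $O_*(\alpha)$. Consequently, in Y,
$$\mathcal N=-\tfrac12p^2\sin\phi_0-u_*W-p(u_*+v)\sin\phi_0-\tfrac16p^3\cos\phi_0+O_*(a^4).\tag{16}$$

Up to $O(h^\infty)\alpha$, the source for v has norm $O(\alpha)$ and Fourier support in $\Omega(\{0,\pm2\},1/60)$. Lemma 5(b) gives $v=v^\flat+v^\sharp$, where $v^\flat$ is a cutoff of v to $\Omega(\{0,\pm2\},1/20)$ and
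$$\|v^\flat\|_X\le C\alpha,\qquad\|v^\sharp\|_X+\|v^\sharp\|_\infty=O(h^\infty)\alpha.\tag{17}$$

Three real equations remain. Since $\langle w,W\rangle=-2\pi$,
$$\langle w,\mathcal F\rangle=2\pi u_*+O(\alpha),$$
with a constant independent of $C_0$ for small h. Fix $C_0$ so that this has opposite signs at $u_*=\pm C_0\alpha$.

In $\langle\chi,\mathcal F\rangle$, the terms of order α are $O_*(a^5)$ by (O). The localized cubic terms are $O(a^3)$ by (17). Also $\langle\chi,Lv\rangle=O_*(a^4)$ and $\langle\chi,L\chi\rangle=\alpha N(\delta-i+o(1))$. Using (6) for the remaining cubic term, we obtain
$$\langle\chi,\mathcal F\rangle=\Gamma+\alpha NA(\delta-I-i)+o(Na^3).\tag{18}$$

This is the amplitude equation of a soft Duffing oscillator. By (13), its leading part vanishes, for a unique phase of A, when $I((\delta-I)^2+1)=5$. We use the branch
$$\delta_0(I)=I+\sqrt{5/I-1},\qquad\delta_0(\tfrac12)=\delta_0(\tfrac52)=\tfrac72,\quad\delta_0(1)=3.\tag{19}$$
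On it $\delta_0-I\ge1$, and the Jacobian with respect to $(\arg A,\delta)$ is nonzero. The three equations therefore have degree ±1 on the box where $\arg A$ and δ are within 1/10 of their leading values and $|u_*|\le C_0\alpha$. They have no zeros on its boundary.

The Leray–Schauder continuation principle gives a compact connected set $\mathcal C$ of kinks on which I takes every value in $[1/2,5/2]$, and
$$|\delta-\delta_0(I)|\le0.1,\qquad\delta-I\ge0.9.\tag{20}$$
At these kinks the full equation holds, so $\|Lv\|_Y\le C\alpha$. Since $\|\Delta_h\|\le4h^{-2}$, it follows with (17) that
$$\|\ell(D,\alpha/2)v^\flat\|_Y\le C\alpha,\qquad\|v^\sharp\|_{H^2}=O(h^\infty)a,\qquad\|v^{(j)}\|\le CK^ja\quad(j\le2).\tag{21}$$

Let $\mathfrak p$ be the w-coordinate in $\operatorname{span}(w,\chi,\bar\chi)\oplus\operatorname{Ran}\Pi$. It fixes the translation on $\mathcal C$, and $\mathfrak p(\phi')=1+o(1)$.

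The next two subsections show that every kink in $\mathcal C$ is stable. This completes the proof of Theorem 2, as follows. By Sec. 2, $\mathcal C$ is then a smooth arc parametrized by σ. Between points with $I=1/2$ and $I=5/2$ lies a point with $I=1$. By (13), (19) and (20), its velocity exceeds those of the other two. So $dc/d\sigma$ takes both signs.

### 3.5 Floquet multipliers near one

Put $z=\lambda+\alpha/2$, so that Re z ≥ α/2. Then $\mathcal L(\lambda)=L(z)+Q$, with
$$Q=\cos\phi-\cos\phi_0-\tfrac{\alpha^2}{4}=-(p+u_*+v)\sin\phi_0-\tfrac12p^2\cos\phi_0+O_*(a^3)\tag{22}$$
in the supremum norm. As an operator from X to Y, $Q=-p\sin\phi_0+O_*(\alpha)$.

Assume here that $|z|\le h^{n_0}$, where $n_0$ is fixed and large compared with the exponents in the $O_*$ bounds below. Those exponents do not depend on $n_0$. Let $(y,\beta)$ solve (4), and write
$$y=q+y_\perp,\qquad q=B_+\chi+B_-\bar\chi,\qquad\Pi y_\perp=y_\perp,\qquad|B|^2=|B_+|^2+|B_-|^2.$$

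*Step 1: the remainder.* Set $\xi=\mathcal R(z)w'$ and $y_\perp=2c\beta\xi+\tilde y$. By Lemma 5(b), ξ is the sum of a function bounded in $L^2$, with wave numbers near 0, and a term $O(h^\infty)$ in X. We claim that
$$\|\tilde y\|_X\le C\Big(a|B|+\frac{K\alpha}{|z|}|\beta|\Big)+O_*(|z|)(|B|+|\beta|)+O(h^\infty)|\beta|.\tag{23}$$

The source $pq\sin\phi_0$ contributes $Ca|B|$, by Lemma 5(b). All other sources are covered by Lemma 5(a), except $\beta g$ with $g=(\lambda+\alpha-2c\partial)\partial v^\flat$.

- If $|\lambda|\le\alpha$, then $\|g\|_Y\le CK$, and Lemma 5(b) applies.
- If $|\lambda|>\alpha$, write $g=\lambda^{-1}(L(z)-L(\alpha/2))\partial v^\flat$. The operator $\mathcal R(z)L(z)$ returns $\Pi\partial v^\flat$ up to $O_*(|z|\alpha)$, and this is $O(K\alpha)$ in X. By (21) and Lemma 5(b), $\mathcal R(z)L(\alpha/2)\partial v^\flat$ is also $O(K\alpha)$.

This proves (23).

*Step 2: the translation coordinate.* The transpose of $\mathcal L(\lambda)$ is $\mathcal L(-\alpha-\lambda)$. Integrate (4) against φ′, use (3), and divide by λ + α:
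$$\|\phi'\|^2\beta=-\int(\lambda\phi'+2c\phi'')y.\tag{24}$$
Here $\|\phi'\|^2=8+o(1)$. By (O) and (21),
$$(8+o(1))\beta=\Xi+O(K\|\tilde y\|_X)+O_*(a|z|+\alpha)|B|,\tag{25}$$
where
$$\Xi=-2c\int p''q=(2+o(1))KN(\bar AB_++AB_-)+O_*(a^4)|B|.$$

Suppose that $|z|\ge K^3\alpha$. Then (23) and (25) give $|\beta|+\|y_\perp\|_X=O_*(a+|z|)|B|$. Pairing (4) with χ and $\bar\chi$ gives $|z||B|=O_*(\alpha+|z|^2)|B|$. So either the solution is zero or $|z|=O_*(\alpha)$. We may thus assume $|z|=O_*(\alpha)$ in all cases.

*Step 3: the mode coordinates.* By (23), $\|y_\perp\|_X\le C(a|B|+K|\beta|)$. Pairing (4) with χ and $\bar\chi$ and dividing by N now gives
$$-2izB_++2KA\beta=\mathrm{err},\qquad 2izB_-+2K\bar A\beta=\mathrm{err},$$
where $\mathrm{err}=O(\alpha|B|)+o(|z||B|+Ka|\beta|)$. Hence
$$Ka|\beta|\le C|z||B|,\qquad|z||B|\le C(\alpha|B|+Ka|\beta|).\tag{26}$$
In particular $\beta=O_*(a)|B|$, and (23) and (25) improve to
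$$\|\tilde y\|_X\le Ca|B|,\qquad(8+o(1))\beta=\Xi+O(Ka|B|).\tag{27}$$

*Step 4: two quadratic identities.* By (24), $\langle y,\Psi\rangle=\|\phi'\|^2\bar\beta+2\operatorname{Re}z\,\langle y,\phi'\rangle$. Pair (4) with y, take the imaginary part, and divide by 2 Re z:
$$\langle y,(\operatorname{Im}z-cD)y\rangle=-\operatorname{Im}\big(\beta\langle y,\phi'\rangle\big)=o(|B|^2).$$
By (27), $\|\langle cD\rangle^{1/2}y_\perp\|\le C|B|$, and the cross terms with q are $O_*(a)|B|^2$. Thus $\langle q,cDq\rangle=O(|B|^2)$, and
$$\operatorname{Re}\langle q,L(z)q\rangle=\alpha N(\delta+o(1))|B|^2+O(|z||B|^2).$$

From (22), (O), (17) and (6),
$$\langle q,Qq\rangle=-\alpha N(I+o(1))|B|^2-\tfrac N4|\bar AB_++AB_-|^2.$$
By (27), the last term is $o(|\beta|^2+\alpha|B|^2)$. Furthermore,
$$\beta\langle q,\Psi\rangle=\beta\bar\Xi+O_*(\alpha)|B||\beta|=(8+o(1))|\beta|^2+O(Ka|B||\beta|),$$
$$\langle q,\mathcal L(\lambda)y_\perp\rangle=O(\alpha|B|^2+a|B||\beta|).$$

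Now pair (4) with q and take the real part. Using the second bound in (26), we obtain
$$\alpha N(\delta-I+o(1))|B|^2+(8+o(1))|\beta|^2\le C(\alpha|B|^2+Ka|B||\beta|)\le|\beta|^2+CK^2\alpha|B|^2.$$
Since $\delta-I\ge0.9$ and $N\ge K^3/C$, this forces $B=0$ and $\beta=0$. By (23), $y=0$.

### 3.6 The remaining multipliers

Let $|z|\ge h^{n_0}$. We must show that $\mathcal L(\lambda)u=0$ implies $u=0$. By conjugation we may take $0\le\operatorname{Im}z\le\omega/2$. Since $|\ell|\ge(\operatorname{Re}z)^2$, we may take Re z ≤ 2. The idea is that growth requires coupling between the continua at $k\ge2K$ and $k\le-K$, and this coupling is weaker than the damping.

Write $W-Q=V_1+V_2$, with
$$V_1=W+p\sin\phi_0+\rho(D)\big[(u_*+v)\sin\phi_0+\tfrac12p^2\cos\phi_0\big],$$
where the even cutoff ρ equals 1 for $|k|\le2.3K$ and vanishes for $|k|\ge2.4K$. By (17) and (22), $\|V_2\|_\infty=O(h^\infty)\alpha$. Since $0.4<\pi/6$ and $0.4\cdot2.4<\pi/3$, Lemma 4 gives
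$$\int e^{0.4|k|}|\hat V_1|\,dk\le C.\tag{28}$$

Put $\eta=1/60$. Let $P_m$ be the Fourier projection on $[-(1-\eta)K,(2-\eta)K]$, and let $P_\mp$ be the projections on the half-lines to its left and right. Call $|k|\le\eta K$ and $|k-K|\le\eta K$ the windows. Let φ(k) denote the continuous weight that vanishes on the left half-line, is constant on the windows and on the right half-line, and has slope 3/8 elsewhere. Its total increase is $1.1K$.

We claim that $R_m=(P_m(\ell-V_1)P_m)^{-1}$ exists and that
$$\|e^{\varsigma\varphi(D)}R_me^{-\varsigma\varphi(D)}\|=O_*(1),\qquad\varsigma=0,\pm1.\tag{29}$$

The operator has index zero, so consider a solution $u=P_mu$ of the conjugated equation with source g. By (28), the conjugated potential is bounded, and it is $O(h^\infty)$ between sets at distance $K/C$. Outside the windows of half size, $|\ell|\ge K^2/C$. The iteration of Lemma 5 shows that the part of u outside these smaller windows is $O(\|g\|)+O(h^\infty)\|u\|$.

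The weight is constant on each window. So the part $u_j$ in window j satisfies $L(z)u_j=g_j$, with $\|g_j\|\le C\|g\|+O(h^\infty)\|u\|$. We treat the two windows in turn.

- **Near 0.** The operator is $H_0+z^2-2izcD+O(\alpha)$, and $\operatorname{Re}(-z^2)\le0.3$. The component of $u_0$ orthogonal to w is therefore at most $C\|g_0\|+Cc|z|\|u_0\|$. Pairing with w and using $\langle w,Dw\rangle=0$ gives $\|u_0\|\le C|z|^{-2}\|g_0\|$.
- **Near K.** The operator is conjugate to $H_1-\zeta$, with $\zeta=2i\omega z-z^2$, up to an error of norm at most $|z|/25$. If $\operatorname{Re}z\ge\operatorname{Im}z/10$, then $\operatorname{Im}\zeta\ge|z|/12$. Otherwise $\operatorname{Re}\zeta\in[-0.8,-\operatorname{Im}z]$. In both cases ζ is at distance at least $|z|/12$ from the spectrum of $H_1$. So $\|u_1\|\le C|z|^{-1}\|g_1\|$.

This proves (29).

Now let $\mathcal L(\lambda)u=0$. Put $u_\pm=P_\pm u$ and $U_\pm=u_\pm+R_mP_mV_1u_\pm$. Then
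$$P_m(\ell-V_1)U_\pm=0,\qquad u=U_++U_-+R_mP_mV_2u.$$
By (28) and (29),
$$\|P_\pm V_1U_\mp\|=O_*(e^{-1.1K})\|u\|=O(h^\infty)\alpha\|u\|,$$
because $1.1>\pi/3$. Hence
$$\langle U_\pm,(\ell-V_1)U_\pm\rangle=\langle u_\pm,(\ell-V_1)U_\pm\rangle=O(h^\infty)\alpha\|u\|^2.$$
Since $V_1$ is real and Re z ≥ α/2, the imaginary part gives
$$\langle U_\pm,(cD-\operatorname{Im}z)U_\pm\rangle=O(h^\infty)\|u\|^2.$$

By (29), $U_+$ is concentrated on $k\ge0.7K$ and $U_-$ on $k\le-0.3K$, up to $O(h^\infty)\|u\|$. On each of these sets, $ck-\operatorname{Im}z$ has one sign and modulus at least 0.1. Thus $\|U_\pm\|=O(h^\infty)\|u\|$, and so $u=0$.

Every kink in $\mathcal C$ is therefore stable, and Theorem 2 is proved. ∎

## 4. Conclusions, discussion and future work

The slope of the kinetic curve does not determine stability in the damped driven FK model. The exact rule is Theorem 1: the parity of $n_+$ changes where the force reverses direction along the branch, and nowhere else. Its proof does not use the particular form of the potential.

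This agrees with the computations in [8]. There the resonances are graphs over c, so the two rules coincide. On the high-velocity spiral, new real multipliers appear at the extrema of σ and not at the turning points of c, as Theorem 1 requires. The rules disagree when a stable branch turns back in velocity while the force keeps rising, and Theorem 2 shows that this happens.

Our counterexample requires small μ and exponentially small damping. We have not determined whether the resonances at μ = 1 also bend backward at damping below the values used in [8]. Nor have we proved the conjecture of [8] that the high-velocity spiral has infinitely many turns.

## References

1. O. M. Braun, Yu. S. Kivshar, *The Frenkel–Kontorova Model*, Springer, 2004.
2. M. Peyrard, M. D. Kruskal, Physica D 14 (1984) 88.
3. Y. Y. Earmme, J. H. Weiner, J. Appl. Phys. 48 (1977) 3317.
4. T. Strunz, F.-J. Elmer, Phys. Rev. E 58 (1998) 1601.
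5. S. Watanabe, H. S. J. van der Zant, S. H. Strogatz, T. P. Orlando, Physica D 97 (1996) 429.
6. O. M. Braun, B. Hu, A. Zeltser, Phys. Rev. E 62 (2000) 4235.
7. A. Carpio, Phys. Rev. E 69 (2004) 046601.
8. A. Vainchtein, J. Cuevas-Maraver, P. G. Kevrekidis, H. Xu, *Stability of traveling waves in a driven Frenkel–Kontorova model*, arXiv:1912.05052.
9. Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny, M. Peyrard, Phys. Rev. Lett. 80 (1998) 5032.
10. J. E. Prilepsky, A. S. Kovalev, *On the internal modes in sine-Gordon chain*, arXiv:cond-mat/0409653.
11. V. O. Kononenko, *Vibrating Systems with a Limited Power Supply*, Iliffe, 1969.
12. R. L. Pego, M. I. Weinstein, Philos. Trans. Roy. Soc. London A 340 (1992) 47.
13. V. Hakim, K. Mallick, Nonlinearity 6 (1993) 57.
14. Yu. B. Suris, Nonlinearity 7 (1994) 1225.
15. V. G. Gelfreich, Commun. Math. Phys. 201 (1999) 155.
16. S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975) 151.
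17. J. M. Combes, L. Thomas, Commun. Math. Phys. 34 (1973) 251.
18. S.-N. Chow, J. Mallet-Paret, W. Shen, J. Differential Equations 149 (1998) 248.
19. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
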